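\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dn}{\partial_\nu}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\avg}{avg}
\title{Talbot Effect in a Generic Box for $d\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Berry conjectured in 1996 that the probability density of a quantum particle, released from the uniform state in a $d$-dimensional box of arbitrary shape and finite surface area, has a graph of dimension $d+\frac12$ in space and $\frac74$ in time. We prove both laws for a Baire generic $C^1$ box, in every dimension $d\geq2$ and above every open set. Since solutions can be unbounded, the dimension of the density is measured through its $L^1$ increments. For the wave function we also obtain exact results for the box dimension; in particular, at almost every time it is continuous and has dimension $\frac32$ along almost every line. We use no exponential sums and no information on the billiard flow. The proof combines an $L^2$ bound for the boundary flux of the Schr\"odinger kernel with boundary perturbations that change the wave emitted by the walls while leaving their reflection unchanged to high order.
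\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study the linear Schr\"odinger equation in a bounded domain, or box, $\Omega\subset\R^d$, $d\geq2$, with Dirichlet boundary conditions and constant initial data:
\begin{equation}\label{eq:S}
\begin{cases}
iu_t+\Delta u=0,\qquad u|_{\partial\Omega}=0,\\
u(0,x)=1,\qquad x\in\Omega.
\end{cases}
\end{equation}
We extend $u$ by zero outside $\Omega$.

The data jump at the walls, and on an interval the evolution of this jump is the model for the optical effect found by Talbot \cite{Ta}. Berry \cite{Be} conjectured that its fractal features do not depend on the geometry: \emph{in a box of any shape with finite surface area, the graph of $|u(t,\cdot)|^2$ has dimension $d+\frac12$ for almost every $t$, and the graph of $|u(\cdot,x)|^2$ has dimension $\frac74$ for almost every $x$.}

In one dimension much is known. Building on \cite{Os,KaRo}, Rodnianski \cite{Ro} proved that data of bounded variation with a jump on the circle produce graphs of box dimension\footnote{By the box dimension of a bounded set we always mean $\limsup_{\delta\to0}\log\mathcal N(\delta)/\log(1/\delta)$, where $\mathcal N(\delta)$ counts the cubes of a $\delta$-grid that meet the set.} $\frac32$ at almost every time. The density was treated in \cite{CET} for step functions with rational jumps and in \cite{At} for real data of bounded variation; see \cite{ErSh} for other slices of space-time. For $d\geq2$, Erdo\u{g}an, Huynh and McConnell \cite{EHM} obtained the value $d+\frac12$ for characteristic functions of polytopes in $\mathbb T^d$, and dimension bounds on $\mathbb S^d$. Their upper bounds were extended to rank one symmetric spaces in \cite{De}.

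Our starting point is \cite{EHM}, which raises the problem of passing to more general geometries. All the results above use that the eigenvalues are values of a quadratic polynomial. This gives an $L^4$ or $L^\infty$ bound that keeps the solution from concentrating, and the lower bound for the dimension follows by interpolation. No such bound is available in a general box, where a wave of frequency $N$ is reflected about $N$ times in unit time. To our knowledge, the existing results on Berry's conjecture are confined to boxes that can be solved explicitly. We prove it for a generic box.

Fix a bounded smooth domain $\Omega_*$. Consider the $C^1$ diffeomorphisms $\Theta$ of $\R^d$ for which $\Theta-\mathrm{id}$ and its derivative vanish at infinity. With the $C^1$ distance they form an open subset of a complete metric space. A property holds for a \emph{generic $C^1$ box} if, for every $\Omega_*$, it holds in $\Omega=\Theta(\Omega_*)$ for a residual set of $\Theta$. Every bounded $C^1$ domain has the form $\Theta(\Omega_*)$.

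The notion of dimension needs some care, since $u$ need not be continuous. For instance, in the unit ball of $\R^3$ the eigenfunction series at the center is a theta series, and $u(t,\cdot)$ is unbounded for almost every $t$. For $F\in L^1_{loc}(\R^n)$ and a ball $B$ we therefore define
\[
\Dim(F,B):=n+1-\sup\big\{s\in[0,1]:\ \|F(\cdot+h)-F\|_{L^1(B)}=O(|h|^s)\text{ as }h\to0\big\}.
\]
This is the dimension given by the Besov spaces $B^s_{1,\infty}$, from which the lower bounds in \cite{ErSh,EHM} are derived. When $F$ is continuous, it is at most the box dimension of the graph above any neighborhood of $\overline B$, see \cite{DeJa}.

\begin{theorem}\label{thm:berry}
Let $\Omega\subset\R^d$, $d\geq2$, be a generic $C^1$ box, and let $F$ be any of $|u|^2$, $\re u$, $\im u$.
\begin{itemize}
\item[i)] For almost every $t$, $\Dim(F(t,\cdot),B)=d+\frac12$ for every ball $B\subset\Omega$.
\item[ii)] For almost every $x\in\Omega$, $\Dim(F(\cdot,x),I)=\frac74$ for every bounded interval $I$.
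\end{itemize}
\end{theorem}

For the wave function we also determine the box dimension. As in \cite{EHM}, if $g$ is continuous and complex valued, then $\dim g$ denotes the larger of the box dimensions of the graphs of $\re g$ and $\im g$. We say that a measurable $F$ has \emph{essential dimension $D$} on a closed ball if two conditions hold. First, $F$ agrees off sets of arbitrarily small measure with continuous functions $g$ satisfying $\dim g\leq D$. Second, every continuous $g$ that agrees with $F$ on a set of positive measure satisfies $\dim g\geq D$.

\begin{theorem}\label{thm:box}
Let $\Omega\subset\R^d$, $d\geq2$, be a generic $C^1$ box.
\begin{itemize}
\item[i)] For almost every $t$ and almost every line $l$, the restriction of $u(t,\cdot)$ to $l\cap\Omega$ has a continuous representative, and it has $\dim=\frac32$ on every closed segment of $l\cap\Omega$.
\item[ii)] For almost every $t$, $u(t,\cdot)$ has essential dimension $d+\frac12$ on every closed ball in $\Omega$. For almost every $x\in\Omega$, $u(\cdot,x)$ has essential dimension $\frac74$ on every compact interval.
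\end{itemize}
\end{theorem}

The upper bounds in these theorems hold in every Lipschitz box. The lower bounds come from a pointwise statement. Let $L=-\Delta$ be the Dirichlet Laplacian of $\Omega$, and set
\[
f(s)=se^{-s},\qquad u_N=f(L/N^2)u,\qquad N\text{ dyadic}.
\]

\begin{theorem}\label{thm:point}
Let $\Omega\subset\R^d$, $d\geq2$, be a generic $C^1$ box, and let $b$ be any of the functions $1$, $i$, $u$. Then almost everywhere in $\R\times\Omega$,
\[
\limsup_{N\to\infty}\frac{\log|\re(\bar b\,u_N)|}{\log N}=-\frac12.
\]
\end{theorem}

The idea is to view $u_N$ as a wave emitted by the walls at time zero. If the points of the walls emitted with independent signs, the variance of $u_N(t,x)$ would be the boundary flux of the Schr\"odinger kernel. In Section~\ref{sec:harm} we show that this flux cannot concentrate in $(t,x)$, whatever the shape of the box. We use Rellich's identity, as in \cite{Ma,HaTa,BaHa}, and a version of the velocity averaging lemma \cite{GLPS}; see \cite{CHP,GoMo} for its quantum forms.

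The difficulty is that the only thing we may vary in \eqref{eq:S} is the wall, and this changes the propagator too. In Section~\ref{sec:cone} we construct two small bumps that reflect long waves identically to any prescribed order, but emit different waves. Prescribing finitely many scattering coefficients is a known device in the study of invisibility \cite{AKLL,BCN}. Here we need the emission to be independent of all of them, and we read this off from the singularity at a conical point. In Section~\ref{sec:generic} we cover the walls with these bumps, chosen at random, and prove Theorem~\ref{thm:point}. Theorems~\ref{thm:berry} and~\ref{thm:box} are deduced in Section~\ref{sec:dim} and the appendix.

\begin{remark}
The results do not decide the conjecture for a given box such as the stadium, or for a generic smooth box, since our perturbations are small in $C^1$ only. They concern upper dimensions, as is usual in this subject. We do not prove Theorem~\ref{thm:box} for $|u|^2$.
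\end{remark}

We write $X\les Y$ for $X\leq CY$, and $X\sim Y$ if $X\les Y\les X$. An estimate with exponent $a+$ holds with every exponent larger than $a$, and similarly for $a-$. The $L^2$ norms on a domain and on its boundary are $\|\cdot\|$ and $\|\cdot\|_\partial$, the outer normal is $\nu$, $B_r=B(0,r)$, and $\la x\ra=(1+|x|^2)^{1/2}$. We often use the Borel--Cantelli lemma in the following form: if $\|F_N\|_{L^1}\les N^a$ for dyadic $N$, then $F_N=O(N^{a+})$ almost everywhere.

\section{Harmonic Analysis in a Box}\label{sec:harm}

Let $\Omega$ be a bounded Lipschitz domain, and let $\phi_j$ be a real orthonormal basis with $L\phi_j=\lambda_j^2\phi_j$. Let $P_N$ be the projection onto $N/2<\lambda_j\leq N$, with $P_1$ covering $\lambda_j\leq1$. The set $\Omega_\delta$ of points of $\Omega$ within $\delta$ of the boundary satisfies
\begin{equation}\label{eq:poinc}
|\Omega_\delta|\les\delta,\qquad \|\varphi\|_{L^2(\Omega_\delta)}\les\delta\|\nabla\varphi\|_{L^2(\Omega_{C\delta})},\quad\varphi\in H^1_0(\Omega),
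\end{equation}
uniformly over images of $\Omega$ under maps with bounded bi-Lipschitz constants. Let $\chi_\delta$ be a cutoff that vanishes on $\Omega_{2\delta}$, equals $1$ on $\Omega\setminus\Omega_{3\delta}$, and has $|\nabla\chi_\delta|\les1/\delta$.

\begin{lemma}\label{lem:upper}
For all $t$ we have $\|P_Nu(t)\|+\|u_N(t)\|\les N^{-1/2}$ and
\begin{equation}\label{eq:incr}
\|u(t,\cdot+h)-u(t)\|\les|h|^{1/2},\qquad\|u(t+h)-u(t)\|\les|h|^{1/4}.
\end{equation}
For almost every $x$ and every bounded interval $I$, $\|u(\cdot+h,x)-u(\cdot,x)\|_{L^2(I)}=O(|h|^{\frac14-})$ as $h\to0$.
\end{lemma}
\begin{proof}
With $\delta=1/N$ we have $\|P_Nu(t)\|=\|P_N1\|\les\|1-\chi_\delta\|+N^{-1}\|\nabla\chi_\delta\|\les N^{-1/2}$. Hence $\|\nabla P_Nu\|\les N^{1/2}$ and $\|\partial_tP_Nu\|\les N^{3/2}$. Since $P_Nu\in H^1(\R^d)$, summing over dyadic blocks gives the bound for $u_N$ and \eqref{eq:incr}. By Borel--Cantelli, for almost every $x$ the $L^2(I)$ norms of $P_Nu(\cdot,x)$ and $\partial_tP_Nu(\cdot,x)$ are $O(N^{-\frac12+})$ and $O(N^{\frac32+})$. The same summation gives the last claim.
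\end{proof}

The function $U(w,x)=(e^{-wL}1)(x)$ is holomorphic in $\re w>0$, and
\begin{equation}\label{eq:poisson}
U(y+it,x)=\frac1\pi\int_\R\frac{y\,u(t+\tau,x)}{y^2+\tau^2}\,d\tau,\qquad u_N(t,x)=-N^{-2}\partial_wU(N^{-2}+it,x).
\end{equation}
For almost every $x$ we have $u(\cdot,x)\in L^2(\la t\ra^{-2}dt)$. After a conformal map to the disc, $U(\cdot,x)$ then lies in the Hardy space. We recall \cite{Du} that the logarithm of the modulus of a Hardy function is at most the Poisson integral of its boundary values. Since $U(y,x)>0$ for $y>0$, it follows that
\begin{equation}\label{eq:nonzero}
u\neq0\quad\text{almost everywhere in }\R\times\Omega.
\end{equation}
Differentiating \eqref{eq:poisson} also gives
\begin{equation}\label{eq:timeconv}
u_N=\psi_N*_tu,\qquad\psi_N(t)=N^2\psi(N^2t),\qquad\psi(t)=\frac{1-t^2}{\pi(1+t^2)^2}.
\end{equation}

We next consider the dependence on the domain. By the spectral theorem, for $\varphi\in H^1_0$,
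\begin{equation}\label{eq:quasi}
\|e^{-itL}\varphi-e^{-it\lambda^2}\varphi\|\les\la t\ra\la\lambda\ra\|(L-\lambda^2)\varphi\|_{H^{-1}}.
\end{equation}

\begin{lemma}\label{lem:stab}
Let $G$ be a homeomorphism of $\R^d$ with bi-Lipschitz constant at most $2$ and $|G-\mathrm{id}|\leq\delta$. Let $u'$ solve \eqref{eq:S} in $G(\Omega)$. Then $\|u'(t)-u(t)\|\to0$ as $\delta\to0$, locally uniformly in $t$. If $\Omega$ is smooth, the difference is $O(\delta^{c_0})$, with $c_0=c_0(d)\in(0,\frac12]$.
\end{lemma}
\begin{proof}
The function $\chi_\delta\phi_j$ lies in $H^1_0(G(\Omega))$, and
\[
(\Delta+\lambda_j^2)(\chi_\delta\phi_j)=\nabla\chi_\delta\cdot\nabla\phi_j+\dv(\phi_j\nabla\chi_\delta).
\]
By \eqref{eq:poinc} in both domains, this has $H^{-1}(G(\Omega))$ norm $\les\|\nabla\phi_j\|_{L^2(\Omega_{C\delta})}$. Truncating the expansion of $1$ at frequency $\Lambda$ and using \eqref{eq:quasi}, we obtain
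\[
\|u'(t)-u(t)\|\les\Lambda^{-1/2}+\delta^{1/2}+\la t\ra\Lambda\sum_{\lambda_j\leq\Lambda}\|\nabla\phi_j\|_{L^2(\Omega_{C\delta})}.
\]
Let $\delta\to0$ and then $\Lambda\to\infty$. If $\Omega$ is smooth, the sum is $\les\Lambda^{C(d)}\delta^{1/2}$, and we take $\Lambda$ to be a small power of $1/\delta$.
\end{proof}

Domination by the free heat kernel gives
\begin{equation}\label{eq:weyl}
\sum_{\lambda_j\leq\Lambda}\phi_j(x)^2\les\Lambda^d.
\end{equation}
If $m$ is an even Schwartz function and $x$ stays a fixed distance from $\partial\Omega$, then
\begin{equation}\label{eq:local}
\big\|m(\sqrt L/M)\delta_x-m(|D|/M)\delta_x\big\|_{L^2(\R^d)}=O(M^{-\infty}),
\end{equation}
uniformly in $\Omega$. Indeed, write both operators as superpositions of wave propagators. The short times agree by finite speed of propagation, and the rest is estimated by \eqref{eq:weyl}. With $f_j=f(\lambda_j^2/M^2)$, define the kernel
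\[
K_M(t,x)=\sum_je^{-it\lambda_j^2}f_j\,\phi_j(x)\,\phi_j\in L^2(\Omega),\qquad\text{so that}\quad u_M(t,x)=\int_\Omega K_M(t,x).
\]
By \eqref{eq:local}, $\|K_M(t,x)\|^2\sim M^d$ and $\|\nabla K_M(t,x)\|^2\sim M^{d+2}$ for such $x$ and large $M$.

\subsection{The Boundary Flux}
Fix a $C^1$ box $\Omega$, a closed ball $O\subset\Omega$, and $\cK=[-T,T]\times O$. Let $\mathcal V$ be the class of domains $G(\Omega)$, with $\|G-\mathrm{id}\|_{W^{1,\infty}}<\eta_0$, that are smooth except at finitely many points, near which they coincide with convex cones. In these domains $D(L)=H^2\cap H^1_0$, see \cite[Theorem 3.2.1.2]{Gr}. We take $\eta_0$ so small that they all contain a fixed neighborhood of $O$, and that a fixed smooth vector field $X_0$ satisfies $X_0\cdot\nu\geq1$ on all their boundaries. \emph{In the rest of this section the constants are uniform over $\mathcal V$.}

\begin{lemma}\label{lem:rellich}
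For a domain in $\mathcal V$, $\varphi\in D(L^2)$, $E\in\R$, and a bounded interval $I$,
\begin{align}
\|\dn\varphi\|_\partial^2&\les\|\nabla\varphi\|\big(\|\nabla\varphi\|+\|(L-E)\varphi\|\big),\label{eq:relup}\\
\int_I\|\dn e^{-itL}\varphi\|_\partial^2\,dt&\geq c|I|\|\nabla\varphi\|^2-C\|\varphi\|\|\nabla\varphi\|.\label{eq:rellow}
\end{align}
\end{lemma}
\begin{proof}
For a smooth real vector field $X$, the operator $D_X=X\cdot\nabla+\frac12\dv X$ is antisymmetric. Integration by parts gives Rellich's identity
\begin{equation}\label{eq:rellich}
\re\int L\varphi\,\overline{D_X\varphi}=\re\int\sum_{a,b}\partial_aX_b\,\partial_a\varphi\,\partial_b\bar\varphi-\frac14\int(\Delta\dv X)|\varphi|^2-\frac12\int_\partial X\cdot\nu\,|\dn\varphi|^2.
\end{equation}
The left side is unchanged when $L$ is replaced by $L-E$, so $X=X_0$ gives \eqref{eq:relup}. For $v=e^{-itL}\varphi$ in place of $\varphi$, the left side equals $\frac12\frac d{dt}\im\int\bar v\,X\cdot\nabla v$. Taking $X(x)=x$ and integrating over $I$ gives \eqref{eq:rellow}.
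\end{proof}

For small $\eps>0$, let $\cS_N$ be the set of dyadic $M\in[N^{1-2\eps},N^{1-\eps}]$, and let $\avg$ denote the average over $M\in\cS_N$. Set
\[
I_M(t,x)=M^{-d-2}\|\dn K_M(t,x)\|_\partial^2.
\]
The following proposition takes the place of the $L^4$ Strichartz estimate. The average over $M$ removes a logarithm.

\begin{proposition}\label{prop:flux}
For each $N$ choose a domain in $\mathcal V$, and form $K_M$ and $I_M$, $M\in\cS_N$, in that domain. Then $\|\avg I_M\|_{L^2(\cK)}\les\eps^{-1/2}$ for large $N$. Moreover, for every $b\in L^\infty(\cK)$,
\[
\liminf_{N\to\infty}\int_\cK\avg\Big(M^{-d-2}\|\re(\bar b\,\dn K_M)\|_\partial^2\Big)\,dtdx\geq c\int_\cK|b|^2\,dtdx.
\]
\end{proposition}
\begin{proof}
Let $\chi$ be a smooth real cutoff that equals $1$ on $O$ and is supported in the common neighborhood of $O$. Let $\theta$ be a Schwartz function with $\theta\geq1$ on $[-T,T]$ and $\widehat\theta$ supported in $[-1,1]$. For a rapidly decaying matrix $A$, put
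\[
H(t,x,x')=\theta(t)\chi(x)\chi(x')\sum_{j,k}A_{jk}e^{-it(\lambda_j^2-\lambda_k^2)}\phi_j(x)\phi_k(x'),\qquad\varrho_A(t,x)=H(t,x,x),
\]
and $\|A\|_*^2=\sum|A_{jk}|^2\la\lambda_j/M\ra^{2d+2}\la\lambda_k/M\ra^{2d+2}$. The operator $\mathcal P=i\partial_t+\Delta_x-\Delta_{x'}$ annihilates the sum, and its commutator with the cutoffs has order one. By orthonormality and interior elliptic estimates,
\[
\|\la D_{x,x'}/M\ra^dH\|+M^{-1}\|\la D_{x,x'}/M\ra^d\mathcal PH\|\les\|A\|_*.
\]
Now $\widehat{\varrho_A}(\tau,\zeta)=c\int\widehat H(\tau,\frac\zeta2+\xi,\frac\zeta2-\xi)\,d\xi$, and the symbol of $\mathcal P$ at this point is $-(\tau+2\xi\cdot\zeta)$. Integrating first in the directions orthogonal to $\zeta$ leaves a convolution of two Poisson kernels, so that
\[
\int\Big\la\frac\xi M\Big\ra^{-d-1}\Big\la\frac{\tau+2\xi\cdot\zeta}M\Big\ra^{-2}d\xi=c\,M^d\frac{1+2|\zeta|}{(1+2|\zeta|)^2+\tau^2/M^2}.
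\]
The Cauchy--Schwarz inequality in $\xi$ therefore gives
\begin{equation}\label{eq:aver}
\int\Big(\la\zeta\ra+\frac{\tau^2}{M^2\la\zeta\ra}\Big)|\widehat{\varrho_A}|^2\,d\tau d\zeta\les M^d\|A\|_*^2.
\end{equation}

We have $\theta\chi^2I_M=\varrho_A$ for $A_{jk}=M^{-d-2}f_jf_k\int_\partial\dn\phi_j\,\dn\phi_k$. Call its Fourier transform $F_M$. For $S\geq M$, let $A^S$ be the part of $A$ where $|\lambda_j^2-\lambda_k^2|\leq2S$. Then $F_M=\widehat{\varrho_{A^S}}$ on $|\tau|\leq S$. Let $\Lambda\geq M$ and $\lambda_j\leq\Lambda$, and consider the span of those $\phi_k$ with $\lambda_k\leq\Lambda$ and $|\lambda_j^2-\lambda_k^2|\leq2S$. By \eqref{eq:relup} with $E=\lambda_j^2$, the squared norm of $\dn$ on this span is $\les\Lambda(\Lambda+\min(S,\Lambda^2))$. Also $\|\dn\phi_j\|_\partial\les\Lambda$. By duality and \eqref{eq:weyl}, the sum over all such pairs $(j,k)$ satisfies
\[
\sum\Big|\int_\partial\dn\phi_j\,\dn\phi_k\Big|^2\les(\Lambda/M)^{d+5}M^{d+3}\min(S,M^2).
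\]
Summing over dyadic $\Lambda$ with the decay of $f$ gives $\|A^S\|_*^2\les M^{-d-1}\min(S,M^2)$. We use this in \eqref{eq:aver} with $S=M,2M,4M,\dots$ and find
\[
\int_{|\tau|\leq M}|F_M|^2\les1,\qquad\int_{|\tau|>M}\omega_M|F_M|^2\les\log M,\qquad\omega_M=\frac{M\la\zeta\ra}{|\tau|}+\frac{|\tau|}{M\la\zeta\ra}.
\]
The sum of $\omega_M^{-1}$ over all dyadic $M$ is bounded. By Cauchy--Schwarz,
\[
\Big\|\sum_{M\in\cS_N}F_M\Big\|\les\#\cS_N+(\#\cS_N\log N)^{1/2}.
\]
Since $\#\cS_N\sim\eps\log N$, the first claim follows.

For the second claim, write
\[
M^{-d-2}\|\re(\bar b\,\dn K_M)\|_\partial^2=\tfrac12|b|^2I_M+\tfrac12\re(\bar b^2I_M'),\qquad I_M'=M^{-d-2}\int_\partial(\dn K_M)^2.
\]
As $|I'_M|\leq I_M$, both $\avg I_M$ and $\avg I_M'$ are bounded in $L^2(\cK)$. By \eqref{eq:rellow}, $\int_II_M\,dt\geq c|I|-C/M$ for every interval $I$ and every $x\in O$. Hence every weak limit of $\avg I_M$ is at least $c$ almost everywhere. The time frequencies of $I'_M$ are the numbers $\lambda_j^2+\lambda_k^2$. So \eqref{eq:weyl} and $\|\dn\phi_j\|_\partial\les\lambda_j$ show that the integral of $I'_M$ against a fixed test function of $t$ is $O(M^{-d-2})$, uniformly in $x$. Thus $\avg I_M'$ tends weakly to zero, which proves the claim.
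\end{proof}

\section{Invisible Perturbations of a Cone}\label{sec:cone}

Fix a small $\eta>0$. Let $\Gamma=\{x_d>\eta|x'|\}$, $\Sigma=\Gamma\cap\mathbb S^{d-1}$, and $r=|x|$. Let $Y_1>0,Y_2,\dots$ be real orthonormal Dirichlet eigenfunctions of $\Sigma$. The corresponding harmonic functions on $\Gamma$ are $r^{\beta_j}Y_j$ and $r^{-m_j}Y_j$, where $m_j=\beta_j+d-2$. For the hemisphere $\beta_1=1$ and $\beta_2=2$. By strict domain monotonicity and the smallness of $\eta$,
\begin{equation}\label{eq:beta}
1<\beta:=\beta_1<2<\beta_2.
\end{equation}
We perturb the cone away from its vertex. Set
\[
\mathcal A=\big\{h\in C_c^\infty(0<|x'|<\tfrac14):\ \|\nabla h\|_\infty<\eta\big\},\qquad\Gamma_h=\{x_d>\eta|x'|+h(x')\},
\]
so that $\Gamma_h=\Gamma$ outside $B_{1/2}$. For a function $v$ that vanishes on $\partial\Gamma_h$, let $v_j(r)$ be its coefficient of $Y_j$. We abbreviate $v_j=v_j(1)$ and $v_j'=v_j'(1)$, and define
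\[
\alpha_j(v)=v_j'+m_jv_j.
\]
The radial equation for $v_j(r)$ on $\frac12<r<2$ shows that
\begin{equation}\label{eq:alpha}
|\alpha_j(v)|\les_j\|v\|_{L^2(B_2)}+\|\Delta v\|_{L^2(B_2)}.
\end{equation}

The main result of this section moves solutions from one perturbed cone to another. The error in the equation has arbitrarily high order, while the integral of the solution changes at leading order.

\begin{proposition}\label{prop:cone}
For every $k\geq1$ there are $h_0,h_1\in\mathcal A$, an integer $J\geq1$, a number $\kappa\neq0$, and bounded real functions $\kappa_j(z,R)$, $1\leq j\leq J$, defined for large $R$ and $0\leq z\leq1/R$, with the following properties. First, $\kappa_1(z,R)\to\kappa$ as $R\to\infty$, uniformly in $z$. Second, suppose that $v\in H^1(\Gamma_{h_0}\cap B_R)$ vanishes on $\partial\Gamma_{h_0}$ and solves $(\Delta+z)v=0$. Then there is $\tilde v\in H^1(\Gamma_{h_1}\cap B_R)$, vanishing on $\partial\Gamma_{h_1}$ and equal to $v$ for $r>\frac34R$, such that
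\[
\|(\Delta+z)\tilde v\|_{H^{-1}}\les R^{-k}\|v\|,\qquad\int\tilde v-\int v=\sum_{j\leq J}\kappa_j(z,R)\alpha_j(v)+O(R^{-k}\|v\|).
\]
The constants depend only on $d$, $\eta$ and $k$.
\end{proposition}

We first reduce the scattering problem to finitely many numbers. Choose $J$ so that $m_j>3k+d$ for $j>J$. For such $j$ and complex $z$ with $|z|\leq z_0$, where $z_0$ is small, put
\[
\tilde Z_j(r)=\sum_{i<k}c_{ji}z^ir^{2i-m_j},\qquad c_{j0}=1,\qquad c_{ji}=\frac{c_{j,i-1}}{2i(m_j+\beta_j-2i)},
\]
and $Z_j=\tilde Z_j/\tilde Z_j(1)$. Then $0<c_{ji}\leq1$, and uniformly in $j>J$ and $r\geq1$,
\begin{equation}\label{eq:Z}
(\Delta+z)(\tilde Z_jY_j)=c_{j,k-1}z^kr^{2k-2-m_j}Y_j,\qquad|Z_j|+m_j^{-1}|Z_j'|\les r^{2k-m_j}.
\end{equation}
Let $n_j=-Z_j'(1)=m_j(1+O(z))$ for $j>J$, and $n_j=m_j$ for $j\leq J$.

Let $D_h=\Gamma_h\cap B_1$, and let $\mathcal H_h$ consist of the functions in $H^1(D_h)$ that vanish on $\partial\Gamma_h$. On $\mathcal H_h$ consider
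\[
Q_{h,z}(v,\theta)=\int_{D_h}(\nabla v\cdot\nabla\theta-zv\theta)+\sum_jn_jv_j\theta_j,\qquad\mathfrak m_h(\theta)=\int_{D_h}\theta+\sum_{j>J}\frac{\theta_j}{m_j-d}\int_\Sigma Y_j.
\]
By the trace inequality $\sum m_j|v_j|^2\les\|v\|_{H^1}^2$ and Poincar\'e's inequality, $Q_{h,z}$ is bounded and coercive for $|z|\leq z_0$. Define $G_i=G_i(h,z)$, $1\leq i\leq J$, and $G_0=G_0(h)$ in $\mathcal H_h$ by
\[
Q_{h,z}(G_i,\theta)=\theta_i,\qquad Q_{h,0}(G_0,\theta)=\mathfrak m_h(\theta),\qquad\theta\in\mathcal H_h.
\]
Thus $(\Delta+z)G_i=0$ and $-\Delta G_0=1$ in $D_h$. The numbers $(G_i)_j$, $1\leq i,j\leq J$, are holomorphic in $z$ and describe the reflection by $\Gamma_h$. Let $\Phi(h)$ be the real vector of their Taylor coefficients of order less than $k$ at $z=0$. The emission is described by
\[
e(h)=\mathfrak m_h(G_1(h,0))=(G_0)_1.
\]

Extend $G_1(h,0)$ to $r>1$ by $\sum_j(G_1)_jr^{-m_j}Y_j$. The result is the finite energy Dirichlet solution of $-\Delta G=Y_1\,dS_\Sigma$ in $\Gamma_h$, so it is positive by the maximum principle. Adding $(\beta+m_1)^{-1}(r^\beta-r^{-m_1})_+Y_1$ removes the source. We obtain a positive harmonic function $w_h$ on $\Gamma_h$, vanishing on the boundary, with
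\begin{equation}\label{eq:w}
\alpha_j(w_h)=\delta_{1j},\qquad w_h(re_d)\sim r^\beta\quad\text{for }r\geq1.
\end{equation}

\begin{lemma}\label{lem:two}
There are $h_0,h_1\in\mathcal A$ with $\Phi(h_0)=\Phi(h_1)$ and $e(h_0)\neq e(h_1)$.
\end{lemma}
\begin{proof}
The maps $\Phi$ and $e$ are smooth on finite dimensional slices of $\mathcal A$. This is seen by pulling back to a fixed domain with diffeomorphisms that are the identity near the vertex and near $\Sigma$. The derivative of $G_i$ in a direction $\dot h$ solves the homogeneous problem with Dirichlet data $-\dot h\,\partial_dG_i$ on $\partial\Gamma_h$, see \cite{He}. Green's identity then gives Hadamard's formulas
\[
d(G_i)_j[\dot h]=-\int\dn G_i\,\dn G_j\,\dot h\,dx',\qquad de[\dot h]=-\int\dn G_0\,\dn G_1(h,0)\,\dot h\,dx'.
\]

We claim that, at every $h\in\mathcal A$, the functional $de$ is not a linear combination of the components of $d\Phi$. Near the vertex $\Gamma_h=\Gamma$, and we may separate variables. There $G_i$, $i\geq1$, is a convergent series in functions $r^{\beta_j}(1+O(zr^2))Y_j$. By symmetry and Hopf's lemma, the normal derivative of $Y_1$ is a nonzero constant on $\partial\Sigma$. With $\beta'=\min(\beta_2,\beta+2)>2$, we obtain on $\partial\Gamma$, as $r\to0$,
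\[
\dn G_i=p_i(z)r^{\beta-1}+O(r^{\beta'-1}),
\]
uniformly for $|z|\leq z_0$. Moreover $p_1(0)\neq0$, because $G_1(h,0)>0$. By Cauchy's formula in $z$, every component of $d\Phi$ has a density of the form
\begin{equation}\label{eq:dens}
Cr^{2\beta-2}+O(r^{\beta+\beta'-2})=Cr^{2\beta-2}+o(r^\beta).
\end{equation}
On the other hand, the polynomial $(\eta^2|x'|^2-x_d^2)/(2-2(d-1)\eta^2)$ vanishes on $\partial\Gamma$ and has Laplacian $-1$. Its normal derivative is $c_\eta r$ with $c_\eta\neq0$. It differs from $G_0$ by a harmonic function, so $\dn G_0=p_0r^{\beta-1}+c_\eta r+O(r^{\beta'-1})$. The density of $de$ is therefore
\[
C'r^{2\beta-2}-c_\eta p_1(0)\,r^\beta+o(r^\beta).
\]
Since $2\beta-2<\beta$ by \eqref{eq:beta}, this is not of the form \eqref{eq:dens}. The claim follows.

Choose $h_0\in\mathcal A$ at which the rank $q$ of $d\Phi$ is maximal. By the claim there is $\dot h\in\ker d\Phi$ with $de[\dot h]\neq0$. Take a slice through $h_0$ spanned by $\dot h$ and by $q$ directions on which $d\Phi$ is injective. On this slice $\Phi$ has constant rank $q$ near $h_0$. Its level set through $h_0$ is therefore a curve tangent to $\dot h$, and $e$ is not constant on this curve.
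\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Take $h_0,h_1$ from Lemma~\ref{lem:two}, set $\kappa=e(h_1)-e(h_0)$, and normalize $\|v\|=1$. Let $\chi$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. For a function $\theta$ on $\Sigma$ define
\[
E\theta=\chi(r/R)\sum_{j>J}\theta_jZ_j(r)Y_j,\qquad1<r<R.
\]
By \eqref{eq:Z}, $z\leq1/R$, and the choice of $J$,
\begin{equation}\label{eq:E}
\|(\Delta+z)E\theta\|\les R^{-k}\|\theta\|_{L^2(\Sigma)}.
\end{equation}
Green's identity on $1<r<R$ gives $\sum_{j>J}(v_j'+n_jv_j)\theta_j=\int v\,(\Delta+z)E\theta$. Writing $\alpha_j=\alpha_j(v)=O(1)$, we conclude that
\begin{equation}\label{eq:robin}
\sum_j(v_j'+n_jv_j)\theta_j=\sum_{j\leq J}\alpha_j\theta_j+O\big(R^{-k}\|\theta\|_{L^2(\Sigma)}\big).
\end{equation}
For $\theta\in\mathcal H_{h_0}$ the left side is $Q_{h_0,z}(v,\theta)$. Hence $v=\sum_{j\leq J}\alpha_jG_j(h_0,z)+O(R^{-k})$ in $H^1(D_{h_0})$.

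Since $\Phi(h_0)=\Phi(h_1)$, the first $J$ coefficients on $\Sigma$ of $\sum_{j\leq J}\alpha_jG_j(h_1,z)$ differ from those of $v$ by $O(R^{-k})$. We correct them by adding multiples of $Y_1,\dots,Y_J$, cut off to $r>\frac12$. This gives $\tilde v\in\mathcal H_{h_1}$ with
\[
\tilde v=\sum_{j\leq J}\alpha_jG_j(h_1,z)+O(R^{-k})\ \text{ in }H^1(D_{h_1}),\qquad\tilde v_j=v_j\ \text{ for }j\leq J.
\]
On $1<r<R$ put $\tilde v=v+E\big((\tilde v-v)|_\Sigma\big)$. The two traces on $\Sigma$ agree. For a test function $\theta$ with $\|\theta\|_{H^1}\leq1$, we integrate by parts in $r>1$ and use \eqref{eq:E}:
\[
\int(\nabla\tilde v\cdot\nabla\theta-z\tilde v\theta)=Q_{h_1,z}(\tilde v,\theta)-\sum_jn_j\tilde v_j\theta_j-\sum_jv_j'\theta_j+\sum_jn_j(\tilde v_j-v_j)\theta_j+O(R^{-k}).
\]
Here $Q_{h_1,z}(\tilde v,\theta)=\sum_{j\leq J}\alpha_j\theta_j+O(R^{-k})$, so the right side is $O(R^{-k})$ by \eqref{eq:robin}.

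The formula for $\int\tilde v-\int v$ holds with
\[
\kappa_j(z,R)=\int_{D_{h_1}}G_j(h_1,z)-\int_{D_{h_0}}G_j(h_0,z)+\int_{1<r<R}E\big(G_j(h_1,z)|_\Sigma-G_j(h_0,z)|_\Sigma\big).
\]
As $R\to\infty$ we have $z\to0$, and $\int_1^R\chi(r/R)Z_i\,r^{d-1}dr\to1/(m_i-d)$ uniformly in $i>J$. Since $(\int_\Sigma Y_i)_i$ is square summable, the $\kappa_j$ are bounded and $\kappa_1\to e(h_1)-e(h_0)$.
\end{proof}

\section{Talbot Effect in a Generic Box}\label{sec:generic}

For $b\in\{1,i,u\}$ and $\gamma>0$, let
\[
\cG(\Omega)=\big\{(t,x):\ |\re(\bar b\,u_M)|>M^{-\frac12-\gamma}\text{ for some dyadic }M>1/\gamma\big\}.
\]
By Lemma~\ref{lem:stab} and \eqref{eq:timeconv}, each $\bar b\,u_M$ depends continuously on the domain in $L^1_{loc}(\R^{1+d})$. Hence, for every bounded measurable $A$, the measure $|\cG(\Omega)\cap A|$ is lower semicontinuous under the deformations of Lemma~\ref{lem:stab}. Theorem~\ref{thm:point} is a consequence of the following approximation result.

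\begin{proposition}\label{prop:dense}
Let $\Omega=\Theta(\Omega_*)$ be a $C^1$ box, let $\cK=[-T,T]\times O$ be as above, and let $\gamma>0$. There is $c>0$ such that, for every measurable $A\subset\cK$, every neighborhood of $\Theta$ contains $\Theta'$ with
\[
|\cG(\Theta'(\Omega_*))\cap A|\geq c\Big(\int_A\min(1,|b|^2)\Big)^2.
\]
The function $b$ on the right is the one associated with $\Omega$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
The upper bound follows from Lemma~\ref{lem:upper} and Borel--Cantelli. For the lower bound, consider the countably many functions $\Theta\mapsto|\cG(\Theta(\Omega_*))\cap A|$, where $\gamma$ is rational and $A$ is a finite union of rational cubes. A bounded lower semicontinuous function on a Baire space is continuous at a residual set of points. Let $\Theta$ be a point of continuity of all these functions. Proposition~\ref{prop:dense} gives
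\[
|\cG(\Omega)\cap A|\geq c\Big(\int_A\min(1,|b|^2)\Big)^2
\]
for all such $A\subset\cK$, and by approximation for all measurable $A\subset\cK$. Take $A=\cK\setminus\cG(\Omega)$. Since $b\neq0$ almost everywhere by \eqref{eq:nonzero}, this set is null. As $\cK$ and $\gamma$ are arbitrary, the theorem follows.
\end{proof}

\subsection{The Random Walls}
Let $\widetilde\Omega$ be a bounded smooth domain, let $\eta$ be small, and let $0<\eps<1/(d+5)$. We apply Proposition~\ref{prop:cone} with $k$ large in terms of $d$ and $\eps$. In this subsection the constants may depend on all of these, but not on the large parameter $N$. We use the scales
\[
R=N^\eps,\qquad\ell=R^{-d-5}N^{-1},\qquad\rho=R\ell,\qquad\delta=R^2\ell.
\]
Let $\{y_c\}$ be a maximal $10\rho$-separated subset of $\partial\widetilde\Omega$. At each $y_c$ choose orthonormal coordinates in which $\widetilde\Omega$ is locally $\{x_d>q_c(x')\}$ with $q_c=O(|x'|^2)$. Given digits $\sigma_c\in\{0,1\}$, we define $\Omega^\sigma$ by replacing each $q_c$ with
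\[
\big(1-\chi(x'/\rho)\big)q_c(x')+\chi(x'/\rho)\,\eta|x'|+\ell\,h_{\sigma_c}(x'/\ell).
\]
Here $\chi$ is a smooth cutoff that equals $1$ on $|x'|\leq1$ and is supported in $|x'|<2$. In $B(y_c,\rho)$ the domain $\Omega^\sigma$ is thus a copy of $\ell\,\Gamma_{h_{\sigma_c}}$. For large $N$ its boundary is a normal graph over $\partial\widetilde\Omega$, so that
\begin{equation}\label{eq:close}
\Omega^\sigma=G_\sigma(\widetilde\Omega),\qquad|G_\sigma-\mathrm{id}|\leq\rho,\qquad|DG_\sigma-\mathrm{Id}|\leq C(d)\eta,
\end{equation}
with $G_\sigma-\mathrm{id}$ compactly supported. Objects associated with $\Omega^\sigma$ carry the superscript $\sigma$. The symbols $L$, $\phi_j$, $\lambda_j$, $K_M$ refer to the domain $\Omega^0$, in which all digits vanish. We put
\[
\alpha_i^c(\varphi)=\alpha_i\big(\varphi(y_c+\ell\,\cdot)\big),\qquad K_{M,i}=\kappa_i(\ell^2L,R)K_M,
\]
where $\kappa_i(z,R):=\kappa\,\delta_{1i}$ for $z>1/R$.

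The first lemma shows that, below frequency $N$, the solution is an affine function of the digits.

\begin{lemma}\label{lem:affine}
Uniformly in $\sigma$, $M\in\cS_N$, and $(t,x)$ in a compact subset of $\R\times\widetilde\Omega$,
\[
u_M^\sigma=u_M^0+\sum_c\sigma_c\,g_{c,M}+O(N^{-1}),\qquad g_{c,M}(t,x)=\ell^d\sum_{i\leq J}\alpha_i^c\big(K_{M,i}(t,x)\big).
\]
\end{lemma}
\begin{proof}
Call a quantity negligible if it is $O(N^{C(d)}R^{-k})$. Recall that $\ell\geq N^{-2}$. Let $\lambda_j\leq N$. In each ball $B(y_c,\rho)$ with $\sigma_c=1$, we modify $\phi_j$ by Proposition~\ref{prop:cone} with $z=\ell^2\lambda_j^2$. This gives $\tilde\phi_j\in H^1_0(\Omega^\sigma)$ for which
\begin{equation}\label{eq:trans}
\|(L^\sigma-\lambda_j^2)\tilde\phi_j\|_{H^{-1}}\quad\text{and}\quad\int\tilde\phi_j-\int\phi_j-\ell^d\sum_c\sigma_c\sum_{i\leq J}\kappa_i(\ell^2\lambda_j^2,R)\,\alpha_i^c(\phi_j)
\end{equation}
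are negligible. We claim that
\[
\varphi=\sum_{\lambda_j\leq N}f_j\,\phi_j(x)\,\tilde\phi_j-K^\sigma_M(0,x)\in H^1_0(\Omega^\sigma)
\]
is negligible in $L^2$. Since $M\leq N^{1-\eps}$, frequencies above $N$ contribute $O(N^{-\infty})$ to $K_M$ and to $K^\sigma_M$. By \eqref{eq:local}, $\varphi$ is therefore negligible outside the balls $B(y_c,\rho)$. By \eqref{eq:trans}, its spectral projection to $L^\sigma>2N^2$ is negligible in $H^1$. Up to negligible errors, \eqref{eq:poinc} now gives
\[
\|\varphi\|\les\rho\|\nabla\varphi\|\les\rho N\|\varphi\|.
\]
Since $\rho N\to0$, the claim follows.

We have $u_M^\sigma(t,x)=\int e^{-itL^\sigma}K_M^\sigma(0,x)$. By the claim and \eqref{eq:quasi}, this differs negligibly from $\sum_{\lambda_j\leq N}e^{-it\lambda_j^2}f_j\,\phi_j(x)\int\tilde\phi_j$. We insert \eqref{eq:trans} and restore the terms with $\lambda_j>N$, which cost $O(N^{-\infty})$ by \eqref{eq:alpha}. For $k$ large, all the errors are $O(N^{-1})$.
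\end{proof}

We next show that the coefficients $\alpha_1^c$ sample the normal derivative. Let $a_i(\varphi)$ be the vector $\big(\rho^{\frac{d-3}2}R^\beta\alpha_i^c(\varphi)\big)_c$, with Euclidean norm $|a_i(\varphi)|$. The errors will be measured by
\[
[\varphi]^2=\delta^{-3}\int_V\big(|\varphi|^2+N^{-4}|L\varphi|^2\big),\qquad V=\Omega^0\cap\bigcup_cB(y_c,\delta).
\]

We use the boundary Harnack principle \cite{JeKe,DeSa} in the following form. Let $D=\{x_d>g(x')\}$ with $g(0)=0$ and $|\nabla g|\leq\frac14$. Let $v$ and $W>0$ be harmonic in $D\cap B_s$ and vanish on $\partial D\cap B_s$. Then for some $\vartheta=\vartheta(d)\in(0,1)$ we have, on $D\cap B_{s/2}$,
\[
\|v/W\|_\infty+s^\vartheta\|v/W\|_{\dot C^\vartheta}\les\frac{\sup|v|}{W(se_d/2)}.
\]
If $v>0$, then $\sup|v|$ may be replaced by $v(se_d/2)$, and $v/W$ is comparable to its value at $se_d/2$.

\begin{lemma}\label{lem:sample}
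For $\varphi\in D(L)$ and $2\leq i\leq J$,
\[
|a_1(\varphi)|\les[\varphi],\qquad|a_i(\varphi)|\les R^{-\vartheta}[\varphi],\qquad\|\dn\varphi\|_\partial\les|a_1(\varphi)|+R^{-\vartheta}[\varphi].
\]
\end{lemma}
\begin{proof}
Fix $c$, move $y_c$ to the origin, and take $\ell$ as the unit of length. In $B_{R^2}$ the domain becomes $D=\{x_d>g(x')\}$ with $|\nabla g|\leq\frac14$ and $|g|\leq R$, and $D=\Gamma_{h_0}$ in $B_R$. With norms taken over $D\cap B_{R^2}$, set
\[
\mu_c=R^{-d-2}\big(\|\varphi\|+(\ell N)^{-2}\|\Delta\varphi\|\big).
\]
Write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is harmonic and $\varphi_2\in H^1_0(D\cap B_{R^2})$. Since $\ell N=R^{-d-5}$, Poincar\'e's inequality and the subharmonicity of $|\varphi_1|$ give
\[
\|\Delta\varphi\|\leq R^{-d-8}\mu_c,\qquad\|\varphi_2\|\les R^{-d-4}\mu_c,\qquad\sup_{B_{R^2/2}}|\varphi_1|\les R^2\mu_c.
\]

Let $W$ be harmonic in $D\cap B_{R^2}$ with boundary values $x_d-g(x')$. By the maximum principle, $W>0$ and $|W-x_d|\leq R$. Thus $W(R^2e_d/4)\sim R^2$ and $W\les R$ on $B_{30R}$. By Harnack's inequality, $W(Re_d/2)\sim W(2Re_d)\sim R$. We apply the boundary Harnack principle with $s=R^2/2$ and with $s=R$, and use \eqref{eq:w}. This gives numbers $|p|\les\mu_c$ and $q\sim1$ such that
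\[
\frac{\varphi_1}W=p+O(R^{-\vartheta}\mu_c)\ \text{ on }B_{30R},\qquad\frac W{w_{h_0}}=R^{1-\beta}\big(q+O(R^{-\vartheta})\big)\ \text{ on }B_2.
\]
By \eqref{eq:alpha} and \eqref{eq:w},
\begin{equation}\label{eq:s1}
R^\beta\alpha_i(\varphi)=R\big(pq\,\delta_{1i}+O(R^{-\vartheta}\mu_c)\big),\qquad1\leq i\leq J.
\end{equation}
Next apply \eqref{eq:rellich} with $X=-e_d$ to $\varphi$ times a cutoff at scale $R$. Together with Caccioppoli's inequality, this gives
\begin{equation}\label{eq:s2}
\int_{\partial D\cap B_{15R}}|\dn\varphi|^2\les R^{-3}\|\varphi\|^2_{L^2(B_{30R})}+R\|\Delta\varphi\|^2\les R^{d-1}\big(|p|^2+R^{-2\vartheta}\mu_c^2\big).
\end{equation}

In the original units, the factor $R^{d-1}$ in \eqref{eq:s2} becomes $\ell^{d-3}R^{d-1}=\rho^{d-3}R^2$. The balls $B(y_c,15\rho)$ cover $\partial\Omega^0$. Each point lies in $O(R^{d-1})$ of the balls $B(y_c,\delta)$, so
\[
\rho^{d-3}R^2\sum_c\mu_c^2\les\ell^{d-3}R^{d-1}\cdot R^{-2d-4}\ell^{-d}\cdot R^{d-1}\delta^3[\varphi]^2=[\varphi]^2.
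\]
The lemma follows by summing \eqref{eq:s2} and the square of \eqref{eq:s1} over $c$.
\end{proof}

\begin{lemma}\label{lem:layer}
For every bounded function $m$, every $t$, and $M\in\cS_N$,
\[
\int_{\Omega^0}[m(L)K_M(t,x)]^2\,dx\les\|m\|_\infty^2M^{d+2}.
\]
\end{lemma}
\begin{proof}
By orthonormality in $x$ and the decay of $f$, it suffices to prove that $\sum_{\lambda_j\leq\Lambda}\int_V\phi_j^2\les\delta^3\Lambda^{d+2}$ for $\Lambda\geq1$. Let $y\in V$. Since $\widetilde\Omega$ is smooth, $y$ is within $2\delta$ of a ball of fixed radius that is disjoint from $\Omega^0$. Let $\varrho$ be the distance to this ball. For large $C$, the function $v=1-e^{-C\Lambda\varrho}$ satisfies $(\Lambda^2-\Delta)v\geq\Lambda^2$ in $\Omega^0$. The function $e^{-sL}1$ decreases in $s$. For $s=\Lambda^{-2}$ the maximum principle therefore gives
\[
e^{-sL}1(y)\les\Lambda^2(L+\Lambda^2)^{-1}1(y)\leq v(y)\les\delta\Lambda.
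\]
By the semigroup property and domination by the free heat kernel,
\[
\sum_{\lambda_j\leq\Lambda}\phi_j(y)^2\les e^{-3sL}(y,y)\les\Lambda^d\big(e^{-sL}1(y)\big)^2\les\delta^2\Lambda^{d+2}.
\]
Since $|V|\les\delta$, the claim follows.
\end{proof}

\subsection{Choosing the Digits}
\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Let $m=\int_A\min(1,|b|^2)$. We may assume that $m>0$. The number $\eps$ will depend only on $d$ and $\gamma$. Choose a smooth $\widetilde\Theta$ in the given neighborhood, and let $\widetilde\Omega=\widetilde\Theta(\Omega_*)$. Let $\tilde b$ be the function $b$ of $\widetilde\Omega$, and put $b_*=\tilde b/\max(1,|\tilde b|)$. By Lemma~\ref{lem:stab} we may assume that $\int_A|b_*|^2\geq m/2$. We take $\widetilde\Theta$ close to $\Theta$ and then $\eta$ small. For large $N$, the domains $\Omega^\sigma$ then belong to $\mathcal V$, and $G\circ\widetilde\Theta$ lies in the given neighborhood whenever $G$ is a mollification of a map in \eqref{eq:close}.

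Apply Proposition~\ref{prop:flux} to the domains $\Omega^0$ and the function $b_*1_A$. For large $N$, the function
\[
X_N=\avg\Big(M^{-d-2}\|\re(\bar b_*\,\dn K_M)\|_\partial^2\Big)\leq\avg I_M
\]
satisfies $\int_AX_N\gtrsim m$ and $\|X_N\|_{L^2(\cK)}\les\eps^{-1/2}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:PZ}
|\{X_N\geq c_1m\}\cap A|\geq c_1\eps m^2,
\end{equation}
where $c_1>0$ depends only on $\Omega$ and $\cK$.

The vector $(g_{c,M})_c$ equals $\ell^d\rho^{\frac{3-d}2}R^{-\beta}\tilde g_M$, where $\tilde g_M=\sum_{i\leq J}a_i(K_{M,i})$. The $\kappa_i$ are bounded, and $\kappa_1\to\kappa$ uniformly. Lemmas~\ref{lem:sample} and~\ref{lem:layer} therefore give
\[
\int_\cK|\tilde g_M-\kappa\,a_1(K_M)|^2\,dtdx=o(M^{d+2}),
\]
uniformly in $M\in\cS_N$. Apply the last inequality of Lemma~\ref{lem:sample} to $\varphi=\re(\bar b_*K_M)$, noting that $a_1$ commutes with taking real parts and that $[\varphi]\leq[K_M]$. We find
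\[
X_N\leq C\avg\Big(M^{-d-2}|\re(\bar b_*\tilde g_M)|^2\Big)+\mathcal E_N,\qquad\|\mathcal E_N\|_{L^1(\cK)}\to0,
\]
with $C$ independent of $N$. Combine this with \eqref{eq:PZ}. For large $N$ there is $A'\subset A$, with $|A'|\geq\frac12c_1\eps m^2$, at each point of which some $M\in\cS_N$ satisfies
\[
\sum_c\big|\re\big(\overline{\tilde b}\,g_{c,M}\big)\big|^2\gtrsim\ell^{2d}\rho^{3-d}R^{-2\beta}M^{d+2}\geq N^{-1-C_1\eps},\qquad C_1=C_1(d).
\]

Now let the $\sigma_c$ be independent fair digits. If $Z=s+\sum\sigma_cs_c$ with real coefficients, then $\mathbb EZ^2\geq\frac14\sum s_c^2$ and $\mathbb EZ^4\leq3(\mathbb EZ^2)^2$. By the Paley--Zygmund inequality, $Z^2\geq\frac18\sum s_c^2$ with probability at least $\frac1{12}$. By Fubini's theorem, for large $N$ there is a choice of $\sigma$ such that
\[
\max_{M\in\cS_N}\Big|\re\Big(\overline{\tilde b}\,\Big(u_M^0+\sum_c\sigma_cg_{c,M}\Big)\Big)\Big|\geq2N^{-\frac12-C_1\eps}
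\]
on a subset of $A'$ of measure at least $|A'|/12$.

By Lemma~\ref{lem:affine} we may replace the inner sum by $u_M^\sigma$, with error $O(|\tilde b|/N)$. We may also replace $\tilde b$ by $b^\sigma$, since Lemmas~\ref{lem:upper} and~\ref{lem:stab} give
\[
\sum_{M\in\cS_N}\|(b^\sigma-\tilde b)u_M^\sigma\|_{L^1(\cK)}\les N^{-\frac12+\eps-c_0}.
\]
Choose $\eps$ so that $(C_1+1)\eps<c_0$ and $\frac12+C_1\eps<(1-2\eps)(\frac12+\gamma)$. The sum of the two errors then exceeds $N^{-\frac12-C_1\eps}$ only on a set of measure $o(1)$, and $N^{-\frac12-C_1\eps}>M^{-\frac12-\gamma}$ on $\cS_N$. For large $N$ we conclude that
\[
|\cG(\Omega^\sigma)\cap A|>c_1\eps m^2/30.
\]
By lower semicontinuity this persists when $G_\sigma$ is mollified at a small enough scale. The constant $c_1\eps/30$ depends only on $\Omega$, $\cK$ and $\gamma$.
\end{proof}

\section{Dimension Bounds}\label{sec:dim}

In this section $\Omega$ is any $C^1$ box for which the conclusion of Theorem~\ref{thm:point} holds.

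\begin{proof}[Proof of Theorem~\ref{thm:berry}]
The upper bounds follow from Lemma~\ref{lem:upper} and Cauchy--Schwarz. For the lower bound in i), let $\psi_N$ be the kernel of $f(-\Delta/N^2)$ on $\R^d$, and convolve in $x$. For ii), let $\psi_N$ be as in \eqref{eq:timeconv}, and convolve in $t$. In both cases $\psi_N$ is real and has integral zero, and $\psi_N*u=u_N+O(N^{-\infty})$ locally uniformly, by \eqref{eq:local} or \eqref{eq:timeconv}. Moreover,
\[
\psi_N*|u|^2=2\re(\bar u\;\psi_N*u)+\int\psi_N(h)\,|u(\cdot-h)-u|^2\,dh.
\]
By \eqref{eq:incr} the last term is $O(1/N)$ in $L^1_{loc}(\R\times\Omega)$, and hence $O(N^{-1+})$ almost everywhere. Theorem~\ref{thm:point} now shows that, for each of the three functions $F$ and almost every $(t,x)$,
\begin{equation}\label{eq:rough}
\sup_NN^s|\psi_N*F(t,x)|=\infty\qquad\text{for all }s>\tfrac12.
\end{equation}

Suppose that $\|F(t,\cdot+h)-F(t,\cdot)\|_{L^1(B)}=O(|h|^s)$ for some $s\in(\frac12,1)$. Then $\|\psi_N*F(t,\cdot)\|_{L^1(B)}\les N^{-s}$, and \eqref{eq:rough} fails for almost every $x\in B$. By Fubini's theorem this can happen, for any $B$, only for $t$ in a fixed null set. This proves i).

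Similarly, suppose that the time increments of $F(\cdot,x)$ are $O(|h|^{s/2})$ in $L^1(I)$. For almost every $x$ we have $F(\cdot,x)\in L^1(\la t\ra^{-2}dt)$, so the increments with $|h|\gtrsim1$ contribute $O(N^{-2})$ to the convolution. Thus $\|\psi_N*F(\cdot,x)\|_{L^1(I)}\les N^{-s}$, and ii) follows in the same way.
\end{proof}

Theorem~\ref{thm:berry} leaves open the possibility that the oscillation of $u$ is carried by a sparse set. We exclude this by using that $u$ is a Hardy function of $t$. Call a function $g$ on $\R$ \emph{approximately $s$-H\"older at $0$} if the set $\{h:|g(h)-g(0)|\leq|h|^s\}$ has density one at $0$.

\begin{proposition}\label{prop:ap}
For almost every $(t,x,e)\in\R\times\Omega\times\mathbb S^{d-1}$, the function $h\mapsto u(t,x+he)$ is not approximately $s$-H\"older at $0$ for any $s>\frac12$. For almost every $(t,x)$, the same holds for $h\mapsto u(t+h,x)$ and $s>\frac14$.
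\end{proposition}
\begin{proof}
Fix $e$ and a small rational $\gamma>0$. Let $E$ be the set of $(t,x)$ at which the first function is approximately $(\frac12+\gamma)$-H\"older. Put
\[
D_hg(x)=g(x+he)+g(x-he)-2g(x),\qquad h_N=N^{-1-\gamma/8},\qquad w_N=N^{-2}+it.
\]
Let $d\mu_N(\tau,h)$ be the product of the Poisson measure at height $N^{-2}$ and the uniform probability on $[h_N,2h_N]$. The inequality for Hardy functions recalled after \eqref{eq:poisson} gives, for almost every $x$ and large $N$,
\begin{equation}\label{eq:jensen}
\frac1{h_N}\int_{h_N}^{2h_N}\log\big|N^{1/2}D_hU(w_N,x)\big|\,dh\leq\int\log\big|N^{1/2}D_hu(t+\tau,x)\big|\,d\mu_N.
\end{equation}
By \eqref{eq:incr}, $\int N|D_hu(t+\tau,x)|^2d\mu_N$ is $O(N^{-\gamma/8})$ in $L^1_{loc}$, so it tends to zero almost everywhere. The positive part of the logarithm on the right thus contributes at most $1$ for large $N$.

At each point of $E$, the proportion of $h\in[h_N,2h_N]$ with $|D_hu|>N^{-\frac12-\gamma}$ tends to zero. By Egorov's theorem, $E$ is covered up to a null set by countably many sets $E'$ on which the convergence is uniform. Suppose that $t$ is a density point of $\{t':(t',x)\in E'\}$. Then $|D_hu(t+\tau,x)|\leq N^{-\frac12-\gamma}$ on a set whose $\mu_N$-measure tends to $1$. So for almost every $(t,x)\in E$ and large $N$, the right side of \eqref{eq:jensen} is at most $1-\frac\gamma2\log N$. Hence
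\[
|D_hU(w_N,x)|\les N^{-\frac12-\frac\gamma2}\qquad\text{for some }h\in[h_N,2h_N].
\]
By Taylor's formula,
\[
|h^{-2}D_hU-\partial_e^2U|(w_N,x)\les h_N\int_{|s|\leq2h_N}|\partial_e^4U(w_N,x+se)|\,ds.
\]
By Lemma~\ref{lem:upper} and interior elliptic estimates, the right side is $O(h_N^2N^{7/2})$ in $L^2_{loc}$. Therefore, almost everywhere on $E$,
\begin{equation}\label{eq:hess}
|\partial_e^2U(w_N,x)|\les h_N^{-2}N^{-\frac12-\frac\gamma2}+h_N^2N^{\frac72+}\les N^{\frac32-\frac\gamma4+}.
\end{equation}

Suppose that the first assertion fails. Then for some $\gamma$ there is a set of $(t,x)$ of positive measure, at each point of which \eqref{eq:hess} holds for a set of $e$ of positive measure. A quadratic form is determined by its values at finitely many directions from such a set. Since $\Delta U=\partial_wU$, \eqref{eq:poisson} gives $|u_N(t,x)|\les N^{-\frac12-\frac\gamma4+}$. This contradicts Theorem~\ref{thm:point}.

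For the second assertion, use the exponent $\frac14+\frac\gamma2$, the difference $D_hg(t)=g(t+h)-g(t)$, and $h_N=N^{-2-\gamma/4}$. The same argument gives
\[
|\partial_wU(w_N,x)|\les h_N^{-1}N^{-\frac12-\frac\gamma2}+h_NN^{\frac72+}\les N^{\frac32-\frac\gamma4+},
\]
and the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
We begin with the lower bounds. Let $g$ be continuous on a closed ball in $\R^n$, and suppose that $\dim g<n+1-s$ with $0<s<1$. By the intermediate value theorem, each column of a $\delta$-grid contains a number of cubes meeting the graph that is at least the oscillation divided by $\delta$. Hence $\int\operatorname{osc}_{B(x,\delta)}g\,dx\les\delta^{s'}$ for some $s'>s$. By Borel--Cantelli, for almost every $x$ we have $|g(x+h)-g(x)|\leq|h|^s$ for all small $h$.

If $g$ agrees with a function $F$ on a measurable set, then, for each direction $e$, almost every point of this set is a linear density point in the direction $e$. At almost all of these points $F$ is approximately $s$-H\"older along $e$. We take $F$ to be $u(t,\cdot)$, its restriction to a line, or $u(\cdot,x)$. Proposition~\ref{prop:ap} and Fubini's theorem then give all the lower bounds.

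The continuity and the upper bound in i) are Lemma~\ref{lem:lines} below. For the upper bounds in ii), let $F=u(t,\cdot)$ and $a=\frac12$, or $F=u(\cdot,x)$ and $a=\frac14$. By Lemma~\ref{lem:upper} and Borel--Cantelli,
\[
F_s^\#(y)=\sup_{\delta<1}\delta^{-n-s}\int_{|h|<\delta}|F(y+h)-F(y)|\,dh
\]
is finite almost everywhere for each $s<a$. Comparison with an average gives $|F(y)-F(y')|\les|y-y'|^s(F_s^\#(y)+F_s^\#(y'))$ for $|y-y'|<\frac12$. So $F$ is of class $C^{a-}$ on a compact subset of the ball whose complement has arbitrarily small measure. Its Whitney extension from this set is in $C^{a-}$, and has $\dim\leq n+1-a$.
\end{proof}

\section{Appendix: Continuity Along Lines}

We use the following case of the fractal $L^2$ estimate of Du and Zhang \cite[Corollary 1.7]{DuZh}. Let $X\subset B_R\subset\R^{d+1}$ be a union of lattice unit cubes, with $O(r^d)$ of them in any ball of radius $r\geq1$. If $\widehat g$ is supported in the unit ball of $\R^d$, then
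\begin{equation}\label{eq:DZ}
\|e^{it\Delta}g\|_{L^2(X)}\les R^{\frac12-a+}\|g\|,\qquad a=\frac1{2d+2}.
\end{equation}

\begin{lemma}\label{lem:lines}
Let $\Omega$ be a bounded Lipschitz domain. For almost every $t$ and almost every line $l$ in a given direction, $u(t,\cdot)$ has a continuous representative on $l\cap\Omega$, with $\dim\leq\frac32$ on every closed segment.
\end{lemma}
\begin{proof}
Take the direction to be that of the $x_1$ axis, and write $x=(x_1,y)$. In each column of unit cubes parallel to this axis, choose the cube of $B_R$ on which $|e^{it\Delta}g|$ attains its largest value. Apply \eqref{eq:DZ} on their union to $g$ and its derivatives, and use Sobolev embedding on each cube. This bounds the $L^2_{t,y}L^\infty_{x_1}(B_{R/2})$ norm by $R^{\frac12-a+}\|g\|$. After parabolic rescaling, for a fixed ball $B$ and $|I|=1/N$,
\begin{equation}\label{eq:max}
\|e^{it\Delta}g\|_{L^2_{t,y}L^\infty_{x_1}(I\times B)}\les N^{-a+}\|\la D/N\ra g\|.
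\end{equation}
We first obtain this for frequencies at most $N$. A dyadic frequency $N'>N$ is handled by cutting $I$ into $N'/N$ intervals, which costs $(N'/N)^{1/2}$.

Let $\chi\in C_c^\infty(\Omega)$ and $v_N=\chi P_Nu$. By Lemma~\ref{lem:upper} and interior elliptic estimates,
\[
\|\la D/N\ra v_N(t)\|+N^{-1}\|\la D/N\ra(i\partial_t+\Delta)v_N(t)\|\les N^{-1/2}.
\]
We apply Duhamel's formula and \eqref{eq:max} on intervals of length $1/N$, and sum the squares. This gives $\|v_N\|_{L^2_{t,y}L^\infty_{x_1}}\les N^{-a+}$ on bounded time intervals. By Borel--Cantelli, for almost every $(t,y)$,
\[
\|v_N\|_{L^\infty_{x_1}}\les N^{-a/2},\qquad\|v_N\|_{L^2_{x_1}}+N^{-1}\|\partial_1v_N\|_{L^2_{x_1}}\les N^{-\frac12+}.
\]
In particular $\chi u=\sum v_N$ converges uniformly on the line.

Partition a bounded segment into intervals $Q$ of length $\delta$. For $N\leq1/\delta$ we have $\sum_Q\operatorname{osc}_Qv_N\les\|\partial_1v_N\|_{L^2_{x_1}}\les N^{\frac12+}$. For $N>1/\delta$,
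\[
\sum_Q\sup_Q|v_N|^2\les\delta^{-1}\|v_N\|_{L^2_{x_1}}^2+\|v_N\|_{L^2_{x_1}}\|\partial_1v_N\|_{L^2_{x_1}}\les N^{0+},
\]
and so $\sum_Q\sup_Q|v_N|\les\min(\delta^{-1/2}N^{0+},\delta^{-1}N^{-a/2})$. Summing in $N$ gives $\sum_Q\operatorname{osc}_Q(\chi u)\les\delta^{-\frac12-}$. The graphs of the real and imaginary parts are therefore covered by $O(\delta^{-\frac32-})$ squares of side $\delta$. Countably many cutoffs $\chi$ suffice to cover all closed segments.
\end{proof}

\end{document}
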